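\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage,colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

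\numberwithin{equation}{section}

\title[Refined Macaulay Constants]{Refined Macaulay Constants and Sharp Regularity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel proved that the $k$-regularity of a finitely generated graded module over a polynomial ring is less than its $k$-th Macaulay constant $b_k$. We determine how much these bounds improve once one of them is not attained. If the $m$-regularity misses its bound by at least $\delta$, where $m\ge 2$ and $2\delta \le b_m-b_{m+1}$, then the Macaulay constants can be replaced by explicit smaller integers. The resulting bounds are simultaneously sharp for every Hilbert polynomial that occurs. We also bound the jumps between consecutive regularities by the differences of consecutive Macaulay constants, and we classify the modules that attain Nagel's bound for some $k \ge 1$. An application is a sharp refinement of Gotzmann's Regularity Theorem for schemes that do not contain a hypersurface of large degree in a linear subspace.
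\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In \cite{N26}, Nagel used the cone decompositions of Dub\'e \cite{Du} and Liang \cite{Li} to define the Macaulay constants of a graded module, and he showed that they control the vanishing of local cohomology. The aim of this paper is to identify the modules for which his bounds are attained and to find sharp replacements for the other modules.

Let $M$ be a finitely generated graded module of dimension $d \ge 1$ over a standard graded polynomial ring $S$ with homogeneous maximal ideal $\fm$. Write $e^+(M)$ for the largest degree of a minimal generator of $M$. A cone of dimension $i$ that is generated in degree $a$ has Hilbert polynomial $C_{i,a}(z) = \binom{z-a+i-1}{i-1}$. The \emph{Macaulay constants} $b_1 \ge \cdots \ge b_d > b_{d+1} = e^+(M)$ of $M$ are determined by the expansion
\[
p_M = \sum_{i=1}^d \ \sum_{a=b_{i+1}}^{b_i-1} C_{i,a}
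\]
of its Hilbert polynomial. In addition, $b_0 = \max\{r(M), b_1\}$, where $r(M)$ is the least degree from which on the Hilbert function of $M$ agrees with $p_M$. The \emph{$k$-regularity} of $M$ (see \cite{N90}) is
\[
\reg_k(M) = \sup\{ i+j \mid [H^i_\fm(M)]_j \ne 0 \text{ and } i \ge k\},
\]
so that $\reg_0(M)$ is the Castelnuovo-Mumford regularity. The main theorem of \cite{N26} says that
\begin{equation}
\label{eq:Nagel}
\reg_k(M) < b_k \quad \text{for } k = 0,1,\ldots,d.
\end{equation}
It also provides, for any sequence of Macaulay constants, a cyclic module that attains these bounds. We call the modules used there \emph{flag modules} (see Definition~\ref{def:flag}). Thus, an improvement of \eqref{eq:Nagel} has to involve more than the numbers $b_k$. We use the value of one of the regularities.

Given integers $2 \le m \le d$ and $\delta \ge 0$, remove $\delta$ cones of dimension $m$ from $p_M$ and expand the remainder
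\[
p_M - \big( C_{m,\, b_{m+1}+1} + \cdots + C_{m,\, b_{m+1}+\delta} \big)
\]
in the same way. This gives integers $\beta_1,\ldots,\beta_{d+1}$, and we put $\beta_0 = \max\{r(M),\beta_1\}$. We call them the \emph{refined Macaulay constants of type $(m,\delta)$} (see Definition~\ref{def:refined}). The next statement collects Theorems \ref{thm:main}, \ref{thm:sharp}, \ref{thm:jumps} and \ref{thm:equality}. The base field is infinite of any characteristic, and variables are added to $S$ if necessary so that $\dim S \ge d+2$.

\begin{thm*}
Let $M$ be a finitely generated graded $S$-module of dimension $d \ge 1$.
\begin{itemize}
\item[{\rm (a)}] Let $2 \le m \le d$ and $0 \le 2\delta \le b_m - b_{m+1}$. If $\reg_m(M) < b_m - \delta$, then
\[
\reg_k(M) < \beta_k \quad \text{for } k = 0,1,\ldots,d.
\]
In this case, there is a cyclic module $M^*$ with the same constants $b_1,\ldots,b_{d+1}$ as $M$ such that $\reg_k(M^*) = \beta_k - 1$ for all $k = 1,\ldots,d$.

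\item[{\rm (b)}] For $k = 1,\ldots,d$, one has
\[
\reg_k(M) \le \max\{\reg_{k+1}(M),\, e^+(M)-1\} + b_k - b_{k+1}.
\]

\item[{\rm (c)}] For $1 \le k \le d$, the equality $\reg_k(M) = b_k - 1$ holds if and only if the quotient of $M$ by its largest submodule of dimension less than $k$ is a flag module of type $(b_k,\ldots,b_{d+1})$.
\end{itemize}
\end{thm*}

Inequality \eqref{eq:Nagel} is the case $\delta = 0$ of (a). For $k \ge 1$, it also follows by adding up the inequalities in (b). In (a), one has $\beta_k = b_k$ for $k > m$, $\beta_m = b_m - \delta$, and
\begin{equation}
\label{eq:gain}
\beta_k \le b_k - \delta\,(b_m - b_{m+1} - \delta) \quad \text{for } 1 \le k < m.
\end{equation}
The gain is usually far larger. For example, if $X$ is a threefold with the Hilbert polynomial of a complete intersection of two cubics in $\PP^5$, then \eqref{eq:Nagel} gives $\reg I_X \le 34329$. If $H^3(\mathcal{O}_X(1)) = 0$, then (a) gives the sharp bound $\reg I_X \le 49$ (see Example~\ref{exa:table}).

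Part (a) computes the exact maximum of every $\reg_k$, $k\ge 1$, among the modules with given Macaulay constants and $\reg_m \le q$, for each $q$ in the upper half of the interval from $b_{m+1}-1$ to $b_m-1$. For smaller $q$, it applies with $\delta = \lfloor (b_m-b_{m+1})/2 \rfloor$, but we do not determine the maximum.

For $M = S/I$ and $k = 1$, Inequality \eqref{eq:Nagel} is Gotzmann's Regularity Theorem \cite{Go}. Earlier extensions are due to Blancafort \cite{Bl}, who treated the individual cohomology modules of algebras, and to Dellaca \cite{De1,De2}, who treated modules and took their rank into account. The range of the regularity of a scheme with given Hilbert polynomial or Hilbert function is studied in \cite{CLMR,Ci}. The closest predecessors of (a) concern locally Cohen-Macaulay curves in $\PP^3$. For these, bounds of the same kind are known under hypotheses on the general plane section or on planar subcurves (see \cite{MDP,No,NS,CGN}), and we do not claim novelty in that case. Part (a) holds for arbitrary modules of any dimension.

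Flag modules occur in Nagel's classification of the modules whose regularity is maximal in terms of an extended degree \cite{N05}, which is closely related to the case $k=1$ of (c). They correspond to the residual flags of \cite{SkSm} that underlie the recent descriptions of smooth Quot schemes in \cite{SSS,Ra}. Sbarra and Strazzanti \cite{SbSt} proved a rigidity theorem whose hypothesis is that an entire local cohomology module of $S/I$ has the Hilbert function given by the lexicographic ideal. In (c), only one number is assumed to be extremal.

We proceed as follows. Section~\ref{sec:review} recalls the facts we need and introduces the refined constants. In Section~\ref{sec:hilb}, we compare the Hilbert functions of the general linear sections of $M$ with those of exact cone decompositions. Section~\ref{sec:bounds} contains the proof of (a). Its main steps are an analysis of maximal growth (Lemma~\ref{lem:growth}) and a result that lifts cohomology from a section to $M$ (Lemma~\ref{lem:lift}). Parts (b) and (c) are shown in Section~\ref{sec:extremal}, which ends with an application to projective schemes (Corollary~\ref{cor:schemes}).


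\section{Review of Macaulay Constants}
\label{sec:review}

This section sets up notation, defines the refined constants, and lists the known results that are used later.

Throughout, $S$ is a standard graded polynomial ring over an infinite field $K$. The inequalities below carry over to finite fields by base extension. All $S$-modules are finitely generated and graded, and $M$ denotes a module of dimension $d \ge 1$. Adjoining a variable that acts as zero on $M$ changes none of our invariants, so we assume $\dim S \ge d+2$. We write $h_M$ for the Hilbert function of $M$ and $\en(V)$ for the supremum of the degrees in which a graded vector space $V$ is not zero. For $k \ge 1$, the quotient of $M$ by its largest submodule of dimension less than $k$ is denoted $M^{[k]}$. Thus, $M^{[1]} = M/H^0_\fm(M)$. A \emph{linear prime} is an ideal generated by linear forms.

For any integer sequence $b = (b_1,\ldots,b_{d+1})$, consider the polynomial
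\[
p_b(z) = \sum_{i=1}^d \left[ \binom{z-b_{i+1}+i}{i} - \binom{z-b_i+i}{i} \right].
\]
If $b_i \ge b_{i+1}$, its $i$-th summand is $\sum_{a=b_{i+1}}^{b_i-1} C_{i,a}$. In general, this summand is equal to $(b_i-b_{i+1}) z^{i-1}/(i-1)!$ plus terms of lower degree. Hence, once $b_{d+1}$ is fixed, every integer-valued polynomial of degree less than $d$ equals $p_b$ for a unique $b$. Writing $\Delta p(z) = p(z)-p(z-1)$, one has $\Delta p_b = p_{(b_2,\ldots,b_{d+1})}$.

\begin{thm}[{\cite[Propositions 3.1, 3.7, 3.10 and 4.8]{N26}}]
\label{thm:review}
The Macaulay constants of $M$ satisfy $p_M = p_b$,
\[
b_1 \ge \cdots \ge b_d > b_{d+1} = e^+(M), \quad \text{and} \quad b_0 = \max\{r(M),b_1\}.
\]
Furthermore, $\reg_0(M) = \max\{r(M)-1, \reg_1(M)\}$.
\end{thm}

In particular, $b_d - b_{d+1} = \deg M$.

\begin{definition}
\label{def:refined}
Let $2 \le m \le d$ and $\delta \ge 0$. The \emph{refined Macaulay constants of $M$ of type $(m,\delta)$} are the integers $\beta_1,\ldots,\beta_{d+1}$ with $\beta_{d+1} = e^+(M)$ and
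\[
p_\beta = p_M - \sum_{i=1}^{\delta} C_{m,\, b_{m+1}+i},
\]
together with $\beta_0 = \max\{r(M),\beta_1\}$.
\end{definition}

Comparing coefficients gives $\beta_k = b_k$ for $k > m$ and $\beta_m = b_m - \delta$. Applying $\Delta^{m-2}$ and using $C_{2,a}(z) = z-a+1$, one finds
\begin{equation}
\label{eq:beta m-1}
\beta_{m-1} = b_{m-1} - \delta\,(b_m - b_{m+1} - \delta).
\end{equation}

\begin{example}
\label{exa:table}
A complete intersection of two cubics in $\PP^5$ has Hilbert polynomial $\frac32 z^3 + \frac92 z$. For this polynomial, $e^+(M) = 0$ and $m = d = 4$, one gets the following values.
\[
\begin{array}{c|rrrr}
\delta & \beta_1 & \beta_2 & \beta_3 & \beta_4 \\ \hline
0 & 34329 & 273 & 27 & 9 \\
1 & 6361 & 121 & 19 & 8 \\
2 & 925 & 49 & 13 & 7 \\
3 & 141 & 21 & 9 & 6 \\
4 & 49 & 13 & 7 & 5
\end{array}
\]
The first row lists the Macaulay constants. For $M = S/I_X$, the condition $\reg_4(M) < 5$ means that $H^3(\mathcal{O}_X(1)) = 0$.
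\end{example}

We need the theorems of Macaulay and Gotzmann for modules. For $j \ge 1$, any integer $a\ge 1$ has a unique \emph{$j$-binomial expansion} $a = \binom{a_j}{j} + \cdots + \binom{a_l}{l}$ with $a_j > \cdots > a_l \ge l \ge 1$. One sets $a^{\langle j \rangle} = \binom{a_j+1}{j+1} + \cdots + \binom{a_l+1}{l+1}$ and $0^{\langle j \rangle} = 0$.

\begin{thm}[{\cite[Theorem 4.2]{Ga}}]
\label{thm:Gasharov}
Let $N = F/Q$, where $F$ is free and generated in degree zero, and let $j \ge 1$. Then $h_N(j+1) \le h_N(j)^{\langle j \rangle}$. If equality holds and $Q$ is generated in degrees at most $j$, then $h_N(i+1) = h_N(i)^{\langle i \rangle}$ for all $i \ge j$.
\end{thm}

\begin{remark}
\label{rem:standard}
The following standard facts are used repeatedly.

(i) An exact sequence $0 \to A \to B \to C \to 0$ gives
\begin{align*}
\reg_k(B) &\le \max\{\reg_k(A), \reg_k(C)\}, \\
\reg_k(C) &\le \max\{\reg_k(B), \reg_{k+1}(A)-1\}, \\
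\reg_{k+1}(A) &\le \max\{\reg_{k+1}(B), \reg_k(C)+1\}.
\end{align*}
In particular, $\reg_k(C) \le \reg_k(B)$ if $\dim B \le k$.

(ii) If $\ell$ is a linear form such that $0:_M \ell$ has finite length, then $\reg_{k+1}(M) \le \reg_k(M/\ell M)$ for $k \ge 1$ (see \cite[Lemma 2]{N90}).

(iii) Let $Z$ be a module of dimension $k \ge 2$ and degree one. Then $Z^{[k]}$ is torsion-free of rank one over $T = S/P$ for a linear prime $P$. Since $T$ is factorial, there is a map $Z \to T(-\tau)$ whose kernel has dimension less than $k$ and whose cokernel has dimension at most $k-2$. Any such map induces an isomorphism on $H^k_\fm$, and so $\reg_k(Z) = \tau$.

(iv) If $e \ge e^+(M)$, then the truncation $M_{\ge e}$ is generated in degree $e$. It has the same Hilbert polynomial as $M$ and the same $k$-regularity for $k \ge 2$, while $\reg_1(M) \le \reg_1(M_{\ge e})$. Shifting the grading shifts all the numbers $b_k$, $\beta_k$ and $\reg_k$ by the same amount. Hence, when proving our upper bounds for $k \ge 1$, we may assume that $M$ is generated in degree zero.
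\end{remark}


\section{Macaulay Constants and Hilbert Functions}
\label{sec:hilb}

Here we relate the Macaulay constants of $M$ to its general linear sections. In this section, $M$ is generated in degree zero, so $b_{d+1} = 0$.

We identify a function $v \colon \Z \to \Z$ that vanishes for $j \ll 0$ with the series $\sum_j v(j) t^j$. We write $v \ge 0$ if all its values are non-negative, and $|v| = \sum_j v(j)$ if $v$ has finite support.

For linear forms $\ell_1,\ldots,\ell_d$ and $1 \le k \le d$, put
\[
M_k = \big(M/(\ell_1,\ldots,\ell_{k-1})M\big)^{[1]}, \qquad L_k = H^0_\fm(M_k/\ell_k M_k), \qquad M_{d+1} = 0.
\]
There is a dense open set $\Omega \subset [S]_1^d$ on which each $\ell_k$ is regular on $M_k$ and the Hilbert functions of the modules $M_k$ are constant. Indeed, these functions can be read off from the generic initial module of a presentation of $M$ in the reverse lexicographic order (see \cite[Sections 15.7 and 15.9]{Eis}). We only consider sequences in $\Omega$. Thus, there are exact sequences
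\begin{equation}
\label{eq:Lk}
0 \to L_k \to M_k/\ell_k M_k \to M_{k+1} \to 0.
\end{equation}
Set $\lambda_k = h_{L_k}$ and $\rho_k = \reg_0(M_k)$ for $k \le d$, and $\rho_{d+1} = -1$. Note that $(1-t)h_{M_k} = h_{M_{k+1}} + \lambda_k$ and $p_{M_k} = \Delta^{k-1}p_M$.

The first lemma is a version of Mumford's argument in \cite[Lecture 14]{Mu}.

\begin{lemma}
\label{lem:sections}
For $k = 1,\ldots,d$, one has:
\begin{itemize}
\item[{\rm (a)}] $\reg_k(M) \le \rho_k = \max\{\rho_{k+1}, \en(L_k)\}$. In particular, $\rho_k$ is constant on $\Omega$.
\item[{\rm (b)}] $L_k$ is generated in degrees at most $\rho_{k+1}+1$, and $\lambda_k(j) \ge 1$ whenever $\rho_{k+1} < j \le \rho_k$.
\end{itemize}
\end{lemma}

\begin{proof}
The inequality in (a) follows from Remark~\ref{rem:standard}(ii). The equality holds because $M_k$ and $M_k/\ell_k M_k$ have the same regularity. Sequence \eqref{eq:Lk} induces an exact sequence
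\[
\Tor_1^S(M_{k+1},K) \to L_k \otimes_S K \to (M_k/\ell_k M_k) \otimes_S K.
\]
Its outer terms vanish in degrees above $\rho_{k+1}+1$, which gives the first claim in (b). So, if $L_k$ vanishes in some degree $j > \rho_{k+1}$, it vanishes in all higher degrees, and then $\rho_k < j$ by (a).
\end{proof}

The next observation lets us pass from one section to the previous one.

\begin{lemma}
\label{lem:step}
Let $a, a', \sigma$ be integers with $\sigma \ge a'-1$, and let $v, \eps$ be functions of finite support with
\[
(1-t)\,\eps = v - \frac{t^{a'} - t^{a}}{1-t}.
\]
Assume that $v \ge 0$, that $v(j) \ge 1$ for $a' \le j \le \sigma$, and that $v(j) = 0$ for $j > \sigma$. Then $a = a' + |v| > \sigma$, $\eps \ge 0$, and $\eps(j) = 0$ for $j \ge a$.

The assumptions on $v$ hold with $\sigma = \max\{\rho_k, a'-1\}$ if $\rho_{k+1} < a'$ and $v = \eps' + \lambda_k$, where $\eps' \ge 0$ has finite support and vanishes in all degrees $j \ge a'$.
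\end{lemma}

\begin{proof}
Setting $t = 1$ gives $a - a' = |v| \ge \sigma - a' + 1$. Moreover,
\begin{equation}
\label{eq:partial sums}
\eps(j) = \sum_{i \le j} v(i) - \big|\{ i \le j \mid a' \le i < a\}\big|.
\end{equation}
For $j \le \sigma$, this is non-negative by the assumptions on $v$. For $j > \sigma$, the sum is equal to $a-a'$, and so $\eps(j) = \max\{0, a-1-j\}$. The last assertion follows from Lemma~\ref{lem:sections}.
\end{proof}

For $1 \le k \le d+1$, define
\[
g_k = \sum_{i=k}^d \frac{t^{b_{i+1}} - t^{b_i}}{(1-t)^{i-k+2}} \qquad \text{and} \qquad \eps_k = h_{M_k} - g_k.
\]
Thus, $g_k$ is the Hilbert function of the positive-dimensional part of a $0$-exact cone decomposition of $M_k$. It agrees with $\Delta^{k-1}p_b$ in large degrees, so $\eps_k$ has finite support. For $k \le d$, we also put
\[
u_k = \eps_{k+1} + \lambda_k = h_{M_k/\ell_k M_k} - g_{k+1}.
\]

\begin{prop}
\label{prop:basic}
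For $k = 1,\ldots,d$, one has $\rho_k < b_k$, \ $\eps_k \ge 0$, \ $u_k \ge 0$, and $|u_k| = b_k - b_{k+1}$.
\end{prop}

\begin{proof}
We have $\eps_{d+1} = 0$, $\rho_{d+1} < b_{d+1}$ and
$(1-t)\eps_k = u_k - (t^{b_{k+1}} - t^{b_k})/(1-t)$.
Now apply Lemma~\ref{lem:step} successively for $k = d, d-1, \ldots, 1$.
\end{proof}

This recovers \eqref{eq:Nagel} for $k \ge 1$. For cyclic modules, the inequality $\eps_1 \ge 0$ is Roberts' description of the minimal Hilbert function \cite{Ro}.


\section{Regularity Bounds}
\label{sec:bounds}

We now show that the refined constants bound the regularities and that they are optimal. The idea is that a defect in the $m$-regularity forces the Hilbert function of $M_{m-1}$ to be large. Lemma~\ref{lem:step} then carries this information to $M$.

Up to Theorem~\ref{thm:main}, we keep the assumptions and notation of Section~\ref{sec:hilb}. Fix $m$ with $2 \le m \le d$, and set
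\[
c = b_{m+1}, \qquad D = b_m - b_{m+1}, \qquad N = M_{m-1}, \qquad \ell = \ell_{m-1}.
\]
Let $\gamma = g_{m+1}/(1-t)$. For $0 \le a < c$, put $w_a = i-m$, where $i$ is determined by $b_{i+1} \le a < b_i$. Then $w_0 \ge \cdots \ge w_{c-1} \ge 1$ and
\begin{equation}
\label{eq:gamma}
\gamma(j) = \sum_{a=0}^{c-1} \binom{j-a+w_a}{j-a} \quad \text{for } j \ge c.
\end{equation}
We study the function
\begin{equation}
\label{eq:eta}
\eta(j) = h_{N/\ell N}(c+j) - \gamma(c+j) = u_{m-1}(c+j) + \min\{j+1, D\} \qquad (j \ge 0).
\end{equation}
The common Hilbert polynomial of $N/\ell N$ and $M_m$ takes the value $\gamma(j) + D$ at every $j \ge c$. Hence, $\eta(j) = D$ whenever $c+j > \rho_{m-1}$.

The following use of maximal growth is in the spirit of \cite{BGM}.

\begin{lemma}
\label{lem:growth}
Let $j \ge 1$, and write $\eta(j) = j+1+s$. Assume that $s < j$, \ $2s+2 \le D$, and $\eta(j+1) > \eta(j)$. Then
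\[
\rho_m = \reg_2(N) \ge b_m - 1 - s.
\]
\end{lemma}

\begin{proof}
Since $0 \le \eta(j) \le 2j$, the $(c+j)$-binomial expansion of $h_{N/\ell N}(c+j)$ consists of the terms of $\gamma(c+j)$ given in \eqref{eq:gamma}, followed by the $j$-binomial expansion of $\eta(j)$. If $s < 0$, all terms of the latter are of the form $\binom{i}{i}$, and Theorem~\ref{thm:Gasharov} gives $\eta(j+1) \le \eta(j)$. Hence $s \ge 0$, and the expansion is
\[
\eta(j) = \binom{j+1}{j} + \binom{j-1}{j-1} + \cdots + \binom{j-s}{j-s}.
\]
It follows that $\eta(j+1) = \eta(j)+1$ and that $N/\ell N$ attains the bound of Theorem~\ref{thm:Gasharov} in degree $c+j$.

Write $N = F/Q$, where $F$ is free and generated in degree zero. Let $Q' \subset Q$ be the submodule generated by the elements of degree at most $c+j$. With $Y = F/Q'$ and $Z = Q/Q'$, we have exact sequences
\begin{equation}
\label{eq:ZYN}
0 \to Z \to Y \to N \to 0 \quad \text{and} \quad 0 \to Z/\ell Z \to Y/\ell Y \to N/\ell N \to 0.
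\end{equation}
The modules $N, Y, Z$ depend only on $\ell_1,\ldots,\ell_{m-2}$, while $\eta$ and $\rho_m$ are constant on $\Omega$. Thus, we may assume that $\ell$ is general with respect to $Y$ and $Z$.

The modules $Y/\ell Y$ and $N/\ell N$ agree in degree $c+j$, and the first maps onto the second. So $Y/\ell Y$ also has maximal growth in that degree, and Theorem~\ref{thm:Gasharov} yields $h_{Y/\ell Y}(c+i) = \gamma(c+i) + i+1+s$ for all $i \ge j$. In other words,
\[
p_{Y/\ell Y} = \sum_{a=0}^{c-1} C_{w_a+1,a} + C_{2,c} + \sum_{a=c+1}^{c+s} C_{1,a}.
\]
Hence, the first Macaulay constant of $Y/\ell Y$ is $c+s+1$, and Proposition~\ref{prop:basic} gives
\begin{equation}
\label{eq:reg Y}
\reg_2(Y) \le \reg_1(Y/\ell Y) \le c+s.
\end{equation}

By \eqref{eq:ZYN}, we have $\Delta p_Z(z) = p_{Z/\ell Z}(z) = z+1-(b_m-s)$. Thus, $Z$ has dimension three and degree one. Choose a map $Z \to T(-\tau)$ as in Remark~\ref{rem:standard}(iii), and let $Z'$ be its kernel. Then $\Delta p_Z(z) = z+1-\tau + \Delta p_{Z'}$, where $\Delta p_{Z'}$ is a non-negative constant. Therefore
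\[
\tau \ge b_m - s \ge c+s+2.
\]
Since $\ell$ is general, the induced map $Z/\ell Z \to (T/\ell T)(-\tau)$ has a cokernel of finite length, and so its kernel has dimension at most one. We conclude that $\reg_3(Z) = \reg_2(Z/\ell Z) = \tau$. Now \eqref{eq:ZYN}, \eqref{eq:reg Y} and Remark~\ref{rem:standard}(i) show that both $\reg_2(N)$ and $\reg_1(N/\ell N) = \rho_m$ are equal to $\tau - 1$.
\end{proof}

In general, $\reg_2(N)$ can be larger than $\reg_m(M)$. The next result gives the control we need.

\begin{lemma}
\label{lem:lift}
Assume that $2(\rho_m - c) \ge D \ge 1$ and $\reg_m(M) < \rho_m$. Then there is a sequence in $\Omega$ for which $\reg_2(M_{m-1}) < \rho_m$.
\end{lemma}

\begin{proof}
This is clear if $m = 2$, so let $m \ge 3$. Put $\rho = \rho_m$. We have $\rho > c > \rho_{m+1}$.

First, we show that $\lambda_m(\rho) = 1$. By Lemma~\ref{lem:sections}, the module $(L_m)_{\ge c}$ is generated in degree $c$ and is not zero in degrees $c,\ldots,\rho$. If $\lambda_m(\rho) \ge 2$, then Theorem~\ref{thm:Gasharov} forces $\lambda_m(j) \ge 2$ for $c < j \le \rho$. This gives $|\lambda_m| \ge 1 + 2(\rho-c) > D$, contradicting $|\lambda_m| \le |u_m| = D$.

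Second, we reduce to a module over a polynomial ring in $m$ variables. Fix a sequence in $\Omega$ and put $R_i = K[\ell_1,\ldots,\ell_i]$. Choose graded subspaces $U_i \subset M_1$ that map isomorphically onto $L_i$. Using \eqref{eq:Lk} and the fact that $M_k$ is free over $K[\ell_k]$, descending induction on $k$ shows that multiplication gives isomorphisms of graded vector spaces
\begin{equation}
\label{eq:cones}
\bigoplus_{i=k}^d K[\ell_k,\ldots,\ell_i] \otimes_K U_i \;\cong\; M_k.
\end{equation}
For $m \le i \le d$, let $W_i = \sum_{k > i} R_k U_k$ and $E_i = M_1/W_i$. Since $W_i$ maps onto $M_{i+1}$, the space $E_i/(\ell_1,\ldots,\ell_i)E_i$ has finite dimension. So $E_i$ is a finitely generated $R_i$-module. For $i > m$, Isomorphism \eqref{eq:cones} gives exact sequences of $R_i$-modules
\[
0 \to R_i \otimes_K U_i \to E_i \to E_{i-1} \to 0.
\]
The free module on the left is generated in degrees at most $\rho_i \le c-1$, and $E_{i-1}$ has the same local cohomology over $R_i$ and over $R_{i-1}$. Writing $R = R_m$ and $E = E_m$, we obtain from Remark~\ref{rem:standard}(i) that
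\begin{equation}
\label{eq:E1}
\max\{\reg_m(M), c-1\} = \max\{\reg_m(E), c-1\}.
\end{equation}
For $k \le m$, the quotient of $M_k$ by the image of $W_m$ is a quotient of $E/(\ell_1,\ldots,\ell_{k-1})E$ by a submodule of finite length. Hence, with $\fq = (\ell_1,\ldots,\ell_{m-2})R$, the same argument applied to $M_{m-1}$ gives
\begin{equation}
\label{eq:E2}
\max\{\reg_2(M_{m-1}), c-1\} = \max\{\reg_2(E/\fq E), c-1\}.
\end{equation}
Likewise, \eqref{eq:cones} for $k = m$ shows that $E/(\ell_1,\ldots,\ell_{m-1})E$ is isomorphic to $K[\ell_m] \otimes_K U_m$ modulo a submodule of finite length.

Third, we vary the sequence. Replace $\ell_1,\ldots,\ell_m$ by a general basis of $[R]_1$. The new sequence is still in $\Omega$. The modules $M_i$ with $i > m$ do not change, so we can keep $W_m$ and $E$, and all the statements above remain true. Let $E' \subset E$ be the $R$-submodule generated by the elements of degree less than $\rho$, and put $B = E/E'$. Then $B/(\ell_1,\ldots,\ell_{m-1})B$ has rank $\lambda_m(\rho) = 1$ over $K[\ell_m]$. As the basis is general, $B$ and $B/\fq B$ have rank one over $R$ and $R/\fq$, respectively. Choose $B \to R(-\tau)$ as in Remark~\ref{rem:standard}(iii). Its cokernel has dimension at most $m-2$, so the cokernel of $B/\fq B \to (R/\fq)(-\tau)$ has finite length. It follows that
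\[
\reg_2(B/\fq B) = \tau = \reg_m(B) \le \reg_m(E) < \rho,
\]
where the last step uses \eqref{eq:E1}. The kernel of $E/\fq E \to B/\fq B$ is generated in degrees less than $\rho$ over the two-dimensional polynomial ring $R/\fq$. Thus, its $2$-regularity is less than $\rho$ as well. We get $\reg_2(E/\fq E) < \rho$, and \eqref{eq:E2} completes the argument.
\end{proof}

Together, the two lemmas give a lower bound on the Hilbert function of $N/\ell N$.

\begin{prop}
\label{prop:eta}
Let $1 \le \delta \le D/2$ and $q = b_m - \delta - 1$. If $\reg_m(M) \le q$, then one has:
\begin{itemize}
\item[{\rm (a)}] $\eta(j) \ge j+1+\min\{j,\delta\}$ if $c \le c+j \le q$.
\item[{\rm (b)}] $\eta(j) \ge D+1$ if $q < c+j \le \rho_{m-1}$.
\end{itemize}
\end{prop}

\begin{proof}
If $\rho_m > q$, then $\rho_m - c \ge D - \delta \ge D/2$, and Lemma~\ref{lem:lift} applies. So we may choose the sequence in $\Omega$ such that
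\begin{equation}
\label{eq:choice}
\rho_m \le q \quad \text{or} \quad \reg_2(N) < \rho_m.
\end{equation}

Call $j \ge 1$ \emph{small} if $\eta(j) \le j + \min\{j,\delta\}$. If $j$ is small, then $\eta(j+1) \le \eta(j)$. Otherwise, Lemma~\ref{lem:growth} applies with $s \le \delta-1$ and gives $\rho_m = \reg_2(N) > q$, which contradicts \eqref{eq:choice}. Hence $j+1$ is small too, and $\eta$ is non-increasing from $j$ on. Since $\eta$ is eventually equal to $D$, a small $j$ satisfies $\eta(j) \ge D$, and equality forces $\eta(i) = D$ for all $i \ge j$.

If $1 \le j \le q-c$, then $j + \delta \le D-1$, so $j$ is not small. Together with $\eta(0) \ge 1$, this proves (a).

For (b), let $j_0$ be the least integer $j > q-c$ with $\eta(j) \le D$. We have to show that $\rho_{m-1} < c+j_0$. As $j_0 \ge D-\delta \ge \delta$, the integer $j_0$ is small. Thus, $\eta(j) = D$ for all $j \ge j_0$. The module $M_m$ has positive depth, so $h_{M_m}(i) = p_{M_m}(i)$ for $i \ge \rho_m$. It follows that $N/\ell N$ and $M_m$ have the same Hilbert function in all degrees $i \ge \max\{c+j_0, \rho_m\}$, that is,
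\[
\en(L_{m-1}) < \max\{c+j_0, \rho_m\}.
\]
If $\rho_m < c+j_0$, we are done by Lemma~\ref{lem:sections}(a).

Suppose $\rho_m \ge c+j_0$. Then $\rho_m > q$, \ $\en(L_{m-1}) < \rho_m$, and $\reg_0(N) = \rho_m$. The module $L_{m-1}$ is the kernel of the multiplication $H^1_\fm(N)(-1) \to H^1_\fm(N)$ by $\ell$. Hence, $[H^1_\fm(N)]_i = 0$ for $i \ge \rho_m - 1$. Since $H^0_\fm(N) = 0$, we get $\reg_2(N) = \rho_m$, contradicting \eqref{eq:choice}.
\end{proof}

We can now prove the refined bounds.

\begin{thm}
\label{thm:main}
Let $M$ be any finitely generated graded $S$-module, and let $m, \delta$ be integers with $2 \le m \le d = \dim M$ and $0 \le 2\delta \le b_m - b_{m+1}$. If $\reg_m(M) < b_m - \delta$, then the refined Macaulay constants of type $(m,\delta)$ satisfy
\[
\reg_k(M) < \beta_k \quad \text{for } k = 0,1,\ldots,d.
\]
Moreover, $\beta_1 \ge \cdots \ge \beta_d > \beta_{d+1}$. If $2\delta = b_m - b_{m+1} > 0$, then $\beta_{m-1} > \beta_m$.
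\end{thm}

\begin{proof}
By Theorem~\ref{thm:review}, the case $k = 0$ follows from the case $k = 1$. So we may assume that $M$ is generated in degree zero. If $\delta = 0$ or $k > m$, the bound is given by Proposition~\ref{prop:basic}. For $k = m$, it is the hypothesis. It remains to consider $\delta \ge 1$ and $1 \le k < m$.

For $1 \le k \le m$, define
\[
\tilde g_k = \sum_{i=k}^d \frac{t^{\beta_{i+1}} - t^{\beta_i}}{(1-t)^{i-k+2}} + \frac{t^{c+1} + \cdots + t^{c+\delta}}{(1-t)^{m-k+1}}
\qquad \text{and} \qquad \tilde\eps_k = h_{M_k} - \tilde g_k.
\]
By Definition~\ref{def:refined}, each $\tilde\eps_k$ has finite support. For $k < m$, one has
\begin{equation}
\label{eq:tilde rec}
(1-t)\,\tilde\eps_k = \tilde\eps_{k+1} + \lambda_k - \frac{t^{\beta_{k+1}} - t^{\beta_k}}{1-t}.
\end{equation}
Consider $v = \tilde\eps_m + \lambda_{m-1} = h_{N/\ell N} - \tilde g_m$. In degrees less than $c$, it agrees with $u_{m-1}$. For $j \ge 0$, we have
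\[
v(c+j) = \eta(j) - \min\{j+1, D-\delta\} - \min\{j,\delta\}.
\]
Put $q = \beta_m - 1$ and $\sigma = \max\{q, \rho_{m-1}\}$. If $c+j > q$, then $j \ge D-\delta \ge \delta$, and so $v(c+j) = \eta(j) - D$. Thus, Proposition~\ref{prop:eta} shows that $v \ge 0$, that $v(i) \ge 1$ for $\beta_m \le i \le \sigma$, and that $v(i) = 0$ for $i > \sigma$.

Now Lemma~\ref{lem:step} applies to \eqref{eq:tilde rec} with $k = m-1$. It gives $\beta_{m-1} = \beta_m + |v| > \rho_{m-1}$, and it shows that $\tilde\eps_{m-1}$ is non-negative and vanishes in all degrees $j \ge \beta_{m-1}$. By the last part of that lemma, we can repeat this for $k = m-2,\ldots,1$. We obtain $\beta_k \ge \beta_{k+1}$ and $\reg_k(M) \le \rho_k < \beta_k$ for all $k < m$. Also, $\beta_m - \beta_{m+1} = D - \delta > 0$.

Finally, suppose that $2\delta = D$ and $\beta_{m-1} = \beta_m$. Then $v = 0$ and $\rho_m \le \rho_{m-1} \le q$. The latter gives $h_{N/\ell N}(q) \ge h_{M_m}(q) = \gamma(q) + D$. As $q = c+\delta-1$, we get $v(q) \ge D - \delta - (\delta-1) = 1$, a contradiction.
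\end{proof}

For sharpness, we first recall the modules that attain \eqref{eq:Nagel} (see \cite[Theorem 4.12]{N26}).

\begin{definition}
\label{def:flag}
Let $1\le k \le d$, and let $b_k \ge \cdots \ge b_{d+1}$ be integers. Consider linear primes $P_d \subset \cdots \subset P_k$ with $\dim S/P_i = i+1$ and forms $f_i \notin P_i$ of degree $b_i - b_{i+1}$. Put $I_{k-1} = S$ and
\begin{equation}
\label{eq:flag}
I_i = P_i + f_i I_{i-1} \qquad (k \le i \le d).
\end{equation}
A module isomorphic to $(S/I_d)(-b_{d+1})$ is called a \emph{flag module of type} $(b_k,\ldots,b_{d+1})$.
\end{definition}

\begin{remark}
\label{rem:flag}
Let $I_{i-1} \supset P_i$ be any homogeneous ideal with $\dim S/I_{i-1} < i$, and define $I_i$ by \eqref{eq:flag}. There is an exact sequence
\[
0 \to (S/I_{i-1})(-\deg f_i) \to S/I_i \to S/(P_i,f_i) \to 0.
\]
The module on the right has Hilbert series $(1-t^{\deg f_i})/(1-t)^{i+1}$. Unless it is zero, it is Cohen-Macaulay of dimension $i$ and regularity $\deg f_i - 1$. So it has the same $H^i_\fm$ as $S/I_i$, and the lower cohomology of $S/I_i$ is that of the module on the left. Consequently, a flag module $A$ as above has Hilbert series $\sum_{i=k}^d (t^{b_{i+1}} - t^{b_i})/(1-t)^{i+1}$. One has $i + \en(H^i_\fm(A)) = b_i - 1$ if $k \le i \le d$ and $b_i > b_{i+1}$, and all other local cohomology modules of $A$ vanish.
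\end{remark}

The core of the next construction is modeled on the equations of double lines and of the extremal curves of Martin-Deschamps and Perrin.

\begin{thm}
\label{thm:sharp}
If $M$, $m$ and $\delta$ satisfy the assumptions of Theorem~\ref{thm:main}, then there is a cyclic module $M^*$ of positive depth with $e^+(M^*) = e^+(M)$, \ $p_{M^*} = p_M$, and
\[
\reg_k(M^*) = \beta_k - 1 \quad \text{for } k = 1,\ldots,d.
\]
\end{thm}

\begin{proof}
If $\delta = 0$, take a flag module. Let $\delta \ge 1$, and put $c = b_{m+1}$, \ $a = \beta_m - c$ and $n = \beta_{m-1} - \beta_m$. We have $a \ge \delta$. By Theorem~\ref{thm:main}, the $\beta_k$ are non-increasing, and $n \ge 1$ if $a = \delta$.

Choose a linear prime $P$ such that $T = S/P$ has dimension $m+2$. Write $T = R[x,y]$ with $R = K[z_1,\ldots,z_m]$. Let $J \subset R$ be an ideal such that $(R/J)(-\beta_{m-1})$ is a flag module of type $(\beta_1,\ldots,\beta_{m-1})$, where $J = R$ if $m = 2$. Define
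\[
\omega = z_1^n y^a - z_2^{n+a-\delta} x y^{\delta-1} \qquad \text{and} \qquad I = (x^2,\, xy^\delta,\, y^{a+1}) + \omega J\, T.
\]
The ring $T/(x^2, xy^\delta, y^{a+1})$ is a free $R$-module with basis $1,y,\ldots,y^a,x,xy,\ldots,xy^{\delta-1}$. In this ring, $x\omega = y\omega = 0$. Hence, as $R$-modules,
\[
T/I \cong \bigoplus_{i=0}^{a-1} R(-i) \oplus \bigoplus_{i=1}^{\delta-1} R(-i) \oplus B, \quad \text{where } B = (Ry^a \oplus Rxy^{\delta-1})/J\omega.
\]
Therefore
\begin{equation}
\label{eq:series sharp}
t^c\, h_{T/I} = \sum_{i=1}^m \frac{t^{\beta_{i+1}} - t^{\beta_i}}{(1-t)^{i+1}} + \frac{t^{c+1} + \cdots + t^{c+\delta}}{(1-t)^m}.
\end{equation}
With $\fa = (z_1^n, z_2^{n+a-\delta}) \subset R$, there is an exact sequence
\[
0 \to (R/J)(-a-n) \to B \to \fa(n-\delta) \to 0.
\]
Here $R/J$ has dimension at most $m-2$, and $\fa$ has depth at least $m-1$. We conclude:
\begin{itemize}
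\item $m + \en(H^m_\fm(T/I)) = \max\{a-1, \delta-n\} = a-1$.
\item $H^{m-1}_\fm(T/I) \cong H^{m-2}_\fm(R/\fa)(n-\delta)$. This module is zero if $n = 0$. Otherwise, $m-1+\en(H^{m-1}_\fm(T/I)) = a+n-1$.
\item $H^i_\fm(T/I) \cong H^i_\fm(R/J)(-a-n)$ for $i \le m-2$.
\end{itemize}
So $T/I$ has positive depth, and $\reg_k(T/I) = \beta_k - c - 1$ for $1 \le k \le m$.

Let $I_m \subset S$ be the preimage of $I$. If $m < d$, define $I_{m+1},\ldots,I_d$ by \eqref{eq:flag}, with $P_{m+1} = P$ and $\deg f_i = b_i - b_{i+1}$. By Remark~\ref{rem:flag} and \eqref{eq:series sharp}, the module $M^* = (S/I_d)(-b_{d+1})$ has the required properties.
\end{proof}


\section{Extremal Modules}
\label{sec:extremal}

In this section, we compare consecutive regularities and classify the modules that attain \eqref{eq:Nagel}. We start with the top cohomology. By a \emph{hypersurface ring} of dimension $d$ we mean a ring $S/(P,f)$, where $P$ is a linear prime with $\dim S/P = d+1$ and $f \notin P$ is a form of positive degree.

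\begin{prop}
\label{prop:top}
Assume that $M$ is generated in degrees at most zero. Put $D = \deg M$ and $s = \reg_d(M)$.
\begin{itemize}
\item[{\rm (a)}] If $s = D-1$, then $M^{[d]}$ is isomorphic to a hypersurface ring of degree $D$.
\item[{\rm (b)}] If $2s > D$, then $S/\Ann M$ maps onto a $d$-dimensional hypersurface ring of degree greater than $s$.
\end{itemize}
\end{prop}

\begin{proof}
Write $S = R[y_1,\ldots,y_n]$, where $R$ is generated by $d$ linear forms and $M$ is finite over $R$. Let $\FF$ be the fraction field of $R$. The $\FF$-vector space $V = M \otimes_R \FF$ has dimension $D$, and the image of $M$ in $V$ is $M^{[d]}$. For $j \ge 0$, let $V_j$ be the span of $[M]_j$, and put $V_{-1} = 0$. Then $V_{j+1} = V_j + \sum_i y_i V_j$ for $j \ge 0$. So $\bigoplus_j V_j/V_{j-1}$ is a module over $\FF[y_1,\ldots,y_n]$ that is generated in degree zero. Denote its Hilbert function by $h$ and its top degree by $\rho$.

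By local duality, there is a nonzero graded $R$-linear map $\psi \colon M \to R(-s)$. We view it as an element of the dual space $V^*$, which is a module over $\FF[y_1,\ldots,y_n]$. It vanishes on $V_{s-1}$, and so $s \le \rho \le D-1$.

If $s = 0$, we are in case (a) with $D = 1$. Then $\psi$ is onto, and $M^{[d]}$ is a cyclic module with the Hilbert function of $R$, as required. Assume $s \ge 1$. We claim that
\begin{equation}
\label{eq:ones}
h(j) = 1 \quad \text{for } s-1 \le j \le \rho.
\end{equation}
This is clear in case (a). In case (b), the inequality $h(0) + \cdots + h(s) \le 2s-1$ shows that $h(j) = 1$ for some $j$ with $1 \le j \le s-1$. Now \eqref{eq:ones} follows from Theorem~\ref{thm:Gasharov}.

Choose a nonzero homogeneous $\varphi \in \Hom_R(M,R)$ that vanishes on $V_{\rho-1}$. In case (a), take $\varphi = \psi$. The functionals $\varphi, y_1\varphi, \ldots, y_n\varphi$ vanish on $V_{\rho-2}$, which has codimension two. They are not all multiples of $\varphi$ because $\varphi(V_\rho) \ne 0$. Thus, after renumbering and setting $y = y_1$, we have
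\[
y_i \varphi = (\alpha_i y + \alpha_i')\varphi,
\]
where $\alpha_i, \alpha_i' \in \FF$ are homogeneous of degree $0$ and $1$, respectively. So $y_i$ acts as $\alpha_i y + \alpha_i'$ on $\FF[y]\varphi$. For $0 \le j \le \rho$, it follows that $y^j\varphi$ vanishes on $V_{\rho-j-1}$, but not on $V_{\rho-j}$. Hence, $\varphi, y\varphi, \ldots, y^\rho\varphi$ are linearly independent. By \eqref{eq:ones}, the first $\rho-s+1$ of them span the annihilator of $V_{s-1}$. In particular, $\psi \in \FF[y]\varphi$.

Let $s' \ge s$ be minimal with $\psi(V_{s'}) \ne 0$. There is some $v \in [M]_0$ such that $w = \psi(y^{s'}v) \ne 0$, and we have $\alpha_i^{s'} w = \psi(y_i^{s'}v) \in R$. Thus, the $s'$-th power of the denominator of $\alpha_i$ divides $w$. Since $\deg w = s'-s < s'$, we get $\alpha_i \in K$. Now $\alpha_i'$ is an eigenvalue of the element $y_i - \alpha_i y$ of $S$ acting on the finitely generated $R$-module $\Hom_R(M,R)$. So it is integral over $R$, and hence $\alpha_i' \in [R]_1$.

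We have shown that $\varphi$ is annihilated by a linear prime $P$ with $S/P \cong R[y]$. The minimal polynomial $f$ of $y$ on $\FF[y]\varphi$ has coefficients in $R$ because $R$ is normal. Therefore $\Ann \varphi = (P,f)$, and $\deg f \ge \rho+1 > s$. As $\Ann M \subset \Ann \varphi$, this proves (b).

In case (a), we have $\FF[y]\varphi = V^*$ and $\deg f = D$. Put $A = S/(P,f)$. Then $S\varphi \cong A(D-1)$ and $\Hom_R(A,R) \cong A(D-1)$. So evaluation gives an $S$-linear embedding $M^{[d]} \to \Hom_R(S\varphi,R) \cong A$. Its image is not zero and is generated in degrees at most zero. Hence it is $A$.
\end{proof}

\begin{cor}
\label{cor:peel}
Assume that $M$ is generated in degrees at most zero, and write $p_M = p_b$ with $b_{d+1} = 0$. If $\reg_d(M) = b_d - 1$, then the kernel $M'$ of $M \to M^{[d]}$ is generated in degrees at most $b_d$, its Hilbert polynomial is $p_{(b_1,\ldots,b_d)}$, and
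\[
\reg_i(M) = \max\{\reg_i(M'),\, b_d - 1\} \quad \text{for all } i \le d.
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:top}(a), the module $M^{[d]}$ is Cohen-Macaulay of dimension $d$ and regularity $b_d - 1$, with Hilbert polynomial $\sum_{a=0}^{b_d-1} C_{d,a}$. The claims follow from the long exact sequences of $\Tor$ and of local cohomology.
\end{proof}

We are now in a position to bound the jumps between regularities. Note that $\reg_{d+1}(M) = -\infty$.

\begin{thm}
\label{thm:jumps}
For any finitely generated graded $S$-module $M$ and $1 \le k \le d = \dim M$, one has
\[
\reg_k(M) \le \max\{\reg_{k+1}(M),\, e^+(M)-1\} + b_k - b_{k+1}.
\]
\end{thm}

\begin{proof}
We may assume that $M$ is generated in degree zero. For $k = d$, the claim follows from Proposition~\ref{prop:basic}. Let $k < d$, put $D = b_d$, and use induction on $d$.

Suppose first that $\reg_d(M) = D-1$, and let $M'$ be as in Corollary~\ref{cor:peel}. If $\dim M' < k$, then $\reg_k(M) = \reg_{k+1}(M)$, and we are done. Otherwise, the induction hypothesis for $M'_{\ge D}$ gives
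\[
\reg_k(M') \le \max\{\reg_{k+1}(M'), D-1\} + b_k - b_{k+1} = \reg_{k+1}(M) + b_k - b_{k+1},
\]
and the claim follows.

Suppose now that $\reg_d(M) < D-1$. Put $\theta = 1$ if $\reg_d(M) \ge 0$, and $\theta = 0$ otherwise. Then $\theta < D$ and $\theta - 1 \le \max\{\reg_{k+1}(M), -1\}$. Using the notation of Section~\ref{sec:hilb}, we will show, for $1 \le i < d$, that
\begin{equation}
\label{eq:positive}
u_i(j) \ge 1 \quad \text{whenever } \theta \le j \le \rho_i.
\end{equation}
This suffices, as it gives $b_k - b_{k+1} = |u_k| \ge \rho_k - \theta + 1 \ge \reg_k(M) - (\theta-1)$.

Consider $i = d-1$ and $j \ge 1$. If $D = 1$, then $\rho_d = 0$, and \eqref{eq:positive} follows from Lemma~\ref{lem:sections}(b). If $D \ge 2$, it follows from \eqref{eq:eta} and Proposition~\ref{prop:eta} with $m = d$ and $\delta = 1$.

Next, consider $i = d-1$ and $j = 0$, so that $\reg_d(M) < 0$. We need to show that $\dim_K [M_{d-1}]_0 \ge 2$. Put $R = K[\ell_1,\ldots,\ell_d]$. If $M^{[d]}$ were cyclic, it would be a module-finite extension ring of $R$. A regular ring containing a field is a direct summand of any such extension (see \cite{Ho}). This would give a nonzero graded $R$-linear map $M \to R$, and so $\reg_d(M) \ge 0$. Hence, there are $v_1, v_2 \in [M]_0$ that are linearly independent over $K$ in the torsion-free $R$-module $M^{[d]}$.

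There is a graded $R$-linear map $\pi \colon M \to R(\tau)$, for some $\tau$, such that the forms $\pi(v_1)$ and $\pi(v_2)$ are linearly independent over $K$. Indeed, if $v_1, v_2$ are independent over $R$, then these values can be prescribed up to a common factor. Otherwise, any $\pi$ with $\pi(v_1) \ne 0$ works. Replace $\ell_1,\ldots,\ell_d$ by a general basis of $[R]_1$, and put $\fq = (\ell_1,\ldots,\ell_{d-2})R$. The two forms remain independent modulo $\fq$, and $\pi$ induces a map $M_{d-1} \to (R/\fq)(\tau)$. So $v_1, v_2$ are independent in $M_{d-1}$, as desired.

Finally, let $i < d-1$ and assume \eqref{eq:positive} for $i+1$. Since $b_{i+2} \ge D > \theta$, Formula \eqref{eq:partial sums} gives, for $\theta \le j \le \rho_{i+1}$,
\[
\eps_{i+1}(j) \ge (j-\theta+1) - \max\{0,\, j - b_{i+2} + 1\} \ge 1.
\]
Moreover, $\lambda_i(j) \ge 1$ for $\rho_{i+1} < j \le \rho_i$. As $u_i = \eps_{i+1} + \lambda_i$, this proves \eqref{eq:positive}.
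\end{proof}

\begin{remark}
Applied to the module $M^*$ of Theorem~\ref{thm:sharp}, the last result gives $b_k - \beta_k \ge b_{k+1} - \beta_{k+1}$ for $1 \le k \le d$. Together with \eqref{eq:beta m-1}, this proves \eqref{eq:gain}.
\end{remark}

It turns out that Nagel's examples are the only source of equality in \eqref{eq:Nagel} for $k\ge 1$.

\begin{thm}
\label{thm:equality}
For any finitely generated graded $S$-module $M$ and $1 \le k \le d = \dim M$, the following conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\reg_k(M) = b_k - 1$;
\item[{\rm (b)}] $\reg_i(M) = b_i - 1$ for all $i = k,\ldots,d$;
\item[{\rm (c)}] $M^{[k]}$ is a flag module of type $(b_k,\ldots,b_{d+1})$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{thm:jumps} and \eqref{eq:Nagel} show that (a) implies (b). Since $H^i_\fm(M) \cong H^i_\fm(M^{[k]})$ for $i \ge k$, Remark~\ref{rem:flag} shows that (c) implies (a).

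We prove that (b) implies (c) by induction on $d$. For the induction, we allow $b_{d+1}$ to be any integer with $b_{d+1} \ge e^+(M)$, and we define $b_1,\ldots,b_d$ by $p_M = p_b$. These are the Macaulay constants of a truncation of $M$, so they are non-increasing. After a shift, $b_{d+1} = 0$. By Proposition~\ref{prop:top}(a), the module $A = M^{[d]}$ is a hypersurface ring of degree $b_d$. Let $M'$ be as in Corollary~\ref{cor:peel}, and put $d' = \dim M'$.

If $d' < k$, then $b_k = \cdots = b_d$ and $M^{[k]} = A$, so we are done. Otherwise, $b_{d'} > b_{d'+1} = \cdots = b_d$, and Corollary~\ref{cor:peel} gives $\reg_i(M') = b_i - 1$ for $k \le i \le d'$. By induction, $(M')^{[k]} \cong (S/J)(-b_d)$ is a flag module of type $(b_k,\ldots,b_{d'+1})$, defined by a chain $P_{d'} \subset \cdots \subset P_k$. Consider the exact sequence
\[
0 \to (S/J)(-b_d) \to M^{[k]} \to A \to 0.
\]
As $M$ is generated in degrees at most zero and $b_d \ge 1$, it shows that $M^{[k]} \cong S/I$ is cyclic. It also gives $h_{S/I}(1) = d+1$, both for $b_d = 1$ and for $b_d \ge 2$. So the linear forms in $I$ generate a linear prime $P_d$ with $\dim S/P_d = d+1$, and $A = S/(P_d,f_d)$ for a form $f_d$ of degree $b_d$. It follows that $J = I : f_d \supset P_d$ and $I = P_d + f_d J$.

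It remains to complete the chain of linear primes. If $b_k - b_d \ge 2$, then $h_{S/J}(1) = d'+1$. So $P_{d'}$ contains all linear forms in $J$, and $P_d \subset P_{d'}$. If $b_k - b_d = 1$, then $J$ is a linear prime, and its chain can be chosen such that $P_d \subset P_{d'}$. In both cases, we insert arbitrary linear primes between $P_d$ and $P_{d'}$ and put $f_i = 1$ for $d' < i < d$.
\end{proof}

We end with a consequence for projective schemes in which the hypothesis is geometric. If a polynomial can be written as $\sum_{a=0}^{s-1} C_{i_a,a}$ with $i_0 \ge \cdots \ge i_{s-1} \ge 1$, then $s$ is called its \emph{Gotzmann number}. Gotzmann's theorem bounds $\reg I_X$ by the Gotzmann number of the Hilbert polynomial $p_X$.

\begin{cor}
\label{cor:schemes}
Let $X \subset \PP^n$ be a closed subscheme of dimension $d-1 \ge 1$, codimension at least two, and degree $D$. Let $1 \le \delta < D/2$. Assume that $X$ does not contain a hypersurface of degree greater than $D-\delta$ of a $d$-dimensional linear subspace of $\PP^n$. Then $\reg I_X$ is at most the Gotzmann number of
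\[
p_X(z) - \binom{z+d-1}{d} + \binom{z+d-1-\delta}{d}.
\]
This bound is attained by a subscheme of $\PP^n$ that has the same Hilbert polynomial as $X$ and satisfies the same assumption.
\end{cor}

\begin{proof}
Put $M = S/I_X$. If $\reg_d(M) \ge D-\delta$, then $2\reg_d(M) > D$, and Proposition~\ref{prop:top}(b) produces a hypersurface of the excluded kind. Thus, $\reg_d(M) < b_d - \delta$, and Theorem~\ref{thm:main} applies with $m = d$. The displayed polynomial is $p_\beta$, and its Gotzmann number is $\beta_1$. So $\reg I_X = \reg_1(M) + 1 \le \beta_1$.

The module $M^*$ of Theorem~\ref{thm:sharp} is the coordinate ring of a subscheme whose ideal has regularity $\beta_1$. Since $\reg_d(M^*) = D-\delta-1$, Remark~\ref{rem:standard}(i) shows that $M^*$ does not map onto a $d$-dimensional hypersurface ring of degree greater than $D-\delta$.
\end{proof}


\end{document}
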